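\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\rr{\mathfrak r}
\newcommand\D{\Delta}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\vac{{\bf 1}}
\begin{document}
\title{Unitarity of minimal $W$-algebras via two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the classification of unitary simple minimal $W$-algebras. The free field realization does not preserve the invariant Hermitian form, but it preserves two-point functions, and we show that these detect unitarity.
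\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the unitarity of the minimal $W$-algebras of \cite{KRW}, \cite{KW}. Let $\g$ be a basic simple Lie superalgebra, and let $e,x,f$ be even elements with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$. We assume that the $ad\,x$-gradation is minimal and compatible with parity:
$$\g_{\bar0}=\C f\oplus\g_0\oplus\C e,\qquad \g_{\bar1}=\g_{-1/2}\oplus\g_{1/2}.$$
Then $\g_0=\C x\oplus\g^\natural$, where $\g^\natural$ is the centralizer of $e,x,f$. The invariant form is normalized by $(x|x)=\frac12$, and $h^\vee$ is the corresponding dual Coxeter number. For $k\ne-h^\vee$ one has the universal $W$-algebra $W^k_{\min}(\g)$ and its unique simple quotient $W_k^{\min}(\g)$.

Abelian $\g_0$ leads to the Virasoro, Neveu--Schwarz and $N=2$ vertex algebras, whose unitarity is classical. By \cite[Table 2]{KW}, the other possibilities for $\g$ are
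\begin{equation}\label{list}
\begin{gathered}
sl(2|m)\ (m\ge3),\quad psl(2|2),\quad spo(2|m)\ (m\ge3),\quad osp(4|m)\ (m>2\text{ even}),\\
D(2,1;a)\ (a\in\C\setminus\{0,-1\}),\quad F(4),\quad G(3).
\end{gathered}
\end{equation}
We give a new proof of the following theorem of Kac, M\"oseneder Frajria and Papi \cite[Theorems 1.3 and 6.5]{KMP0}.

\begin{theorem}\label{class}
Let $\g$ be as in \eqref{list} and $k\neq h^\vee$. Then $W_{-k}^{\min}(\g)$ is unitary and different from $\C$ exactly in the following cases:
\begin{enumerate}
\item $\g=sl(2|m)$, $m\ge3$, and $k=1$;
\item $\g=psl(2|2)$ and $k\in\N+1$;
\item $\g=spo(2|3)$ and $k\in\frac14(\N+2)$;
\item $\g=spo(2|m)$, $m>3$, and $k\in\frac12(\N+1)$;
\item $\g=D(2,1;-\frac m{m+n})$ and $k=\frac{mn}{m+n}$, with $m,n\in\N$, $m+n>2$;
\item $\g=F(4)$ and $k\in\frac23(\N+1)$;
\item $\g=G(3)$ and $k\in\frac34(\N+1)$.
\end{enumerate}
\end{theorem}

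The difficult part is to prove that these algebras are unitary. The argument of \cite{KMP0} uses the free field realization $\Psi$ of \cite{KW}, which maps $W^k_{\min}(\g)$ to a unitary vertex algebra, and asserts that $\Psi$ is an isometry. As its authors point out in \cite{KMP2}, this is false, because $\Psi$ does not preserve the conformal vector. Whether unitarity can nevertheless be pulled back along $\Psi$ was left there as part of Conjecture 1.

The complete proof in \cite{KMP2} goes through representation theory. A generalized Fairlie construction gives unitary modules of large lowest energy \cite[\S\S9--10]{KMP2}. These are deformed to the vacuum module by means of quantum Hamiltonian reduction, Arakawa's irreducibility theorem and a determinant argument \cite[\S11]{KMP2}. Recently the same authors proved that a conformal vertex algebra with an invariant Hermitian form is unitary if it has a unitary module \cite[Theorem 1.1]{KMP3}, and applied this to principal $W$-algebras. Their theorem can replace the deformation argument, and this gives the shortest earlier route to Theorem \ref{class} known to us. It still requires the Fairlie modules with their Hermitian forms, followed by an asymptotic analysis of norms in a module.

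Our proof uses no module other than the vertex algebras themselves. On the vectors of conformal weight $\D$ consider the Hermitian form $Q$ given by
$$Q(a,b)\vac=(-1)^{\lceil\D\rceil}\phi(a)_{(2\D-1)}b,$$
where $\phi$ is the conjugate linear involution. Up to sign this is the coefficient of the two-point function. It involves the grading but not the conformal vector, so $\Psi$ preserves it. A short induction (Proposition \ref{key}) shows that $Q$ is positive definite if and only if the invariant Hermitian form is. Hence unitarity does pull back along $\Psi$. We also replace the root vector computations of \cite[\S\S3--5]{KMP0}, which produce the involution, by one uniform lemma (Lemma \ref{real}).

Several ingredients are not new. That $Q$ agrees with the invariant form on quasiprimary vectors is known from \cite{KMP1} and is central in \cite{KMP3}; what we add is the use of $Q$ on all vectors. The underlying idea, that a free field realization with background charge behaves unitarily on the line though not on the circle, goes back to Buchholz and Schulz-Mirbach \cite{BS}. Carpi, Tanimoto and Weiner \cite{CTW} used it, in a different form, for the $W_3$-algebra. For the collapsing levels and the necessary conditions we follow the outline of \cite{KMP0}, but no result of that paper is used. The results that we quote on vertex algebras are all stated in Section \ref{setup}.

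We work over $\C$, and write $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$.

\section{Setup}\label{setup}
\subsection{Invariant Hermitian forms}
A conformal vertex algebra $V$ has a Virasoro vector $L$ with $L_{-1}=T$, and its $L_0$-eigenspace decomposition is $V=\bigoplus_{\D\in\frac12\Z_+}V_\D$, with $\dim V_\D<\infty$ and $V_0=\C\vac$. We always assume that $V_\D$ has parity $2\D$ mod $2$. For $a\in V_\D$ we write $Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\D}$, and call $a$ quasiprimary if $L_1a=0$.

A conjugate linear involution of $V$ is a conjugate linear automorphism $\phi$ with $\phi^2=1$ and $\phi(L)=L$. Given $\phi$, put
$$a^*=(-1)^{\lceil\D\rceil}\phi(a),\qquad a\in V_\D.$$
This is the vector denoted by $g(a)$ in \cite{KMP1}. Clearly $a^{**}=a$ and $(Ta)^*=-T(a^*)$, and $a^*$ is quasiprimary if $a$ is. A Hermitian form $H$ on $V$, conjugate linear in the first argument, is \emph{$\phi$-invariant} if
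$$H(v,Y(a,z)u)=H\big(Y(e^{zL_1}z^{-2L_0}a^*,z^{-1})v,u\big),\qquad a,u,v\in V.$$
For quasiprimary $a$ this reads
\begin{equation}\label{adj}
H(v,a_nu)=H((a^*)_{-n}v,u).
\end{equation}
In particular $L_n$ is adjoint to $L_{-n}$, and the spaces $V_\D$ are mutually orthogonal.

\begin{proposition}[{\cite[Theorem 4.3, Remark 4.4]{KMP1}, extending \cite{Li}}]\label{exist}
A $\phi$-invariant Hermitian form $H$ with $H(\vac,\vac)=1$ exists if and only if $L_1V_1=0$. It is then unique, and its kernel is an ideal.
\end{proposition}

\begin{definition}
$V$ is \emph{unitary} if, for some $\phi$, this form exists and is positive definite.
\end{definition}

\begin{proposition}[{\cite[\S\S5.1--5.3]{KMP1}, \cite{AL}}]\label{free}
The following vertex algebras, with their standard conformal vectors and the indicated involutions, are unitary, and so are their tensor products:
\begin{enumerate}
\item the free boson generated by $b$, with $[b_\lambda b]=t\lambda$, $t<0$, and $\phi(b)=b$;
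\item the simple affine vertex algebra $V_M(\mathfrak a)$ of a simple Lie algebra $\mathfrak a$, with $M\in\Z_+$ and $\phi$ the conjugation with respect to a compact real form;
\item the free fermions $F(E)$, with $[{\Phi_u}_\lambda\Phi_v]=\langle u,v\rangle$ for $u,v\in E$, and $\phi$ the conjugation with respect to a real form of $E$ on which $\langle\cdot,\cdot\rangle$ is negative definite.
\end{enumerate}
\end{proposition}

\subsection{Minimal $W$-algebras}
Let $\g$ be as in \eqref{list} and $k\ne-h^\vee$. The Lie algebra $\g^\natural$ is semisimple, except for $\g=sl(2|m)$, when it has a one-dimensional center. Let $\g_i^\natural$ be its simple ideals and $\theta_i$ their highest roots, and let $\kappa_0$ be the Killing form of $\g_0$. Put
$$\alpha_k=(k+h^\vee)(\cdot|\cdot)-\tfrac12\kappa_0,\qquad \beta_k=(k+\tfrac12h^\vee)(\cdot|\cdot)-\tfrac14\kappa_0 .$$
On $\g_i^\natural$, the forms $\beta_k$ and $\alpha_k$ are respectively $M_i(k)$ and $M_i(k)+\chi_i$ times the normalized invariant form. Here, if $h_i^\vee$ is the usual dual Coxeter number of $\g_i^\natural$,
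$$\chi_i=\frac{h^\vee}{(\theta_i|\theta_i)}-\frac{h_i^\vee}2,\qquad M_i(k)=\frac{2k}{(\theta_i|\theta_i)}+\chi_i .$$
Table \ref{tab} lists these numbers, together with the polynomial $p(k)$ of \cite[Table 4]{AKMPP}. For $spo(2|4)$ the entries apply to both simple ideals of $so_4$.

\begin{table}[ht]
{\scriptsize\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c|c}
$\g$&$\g^\natural$&$h^\vee$&$(\theta_i|\theta_i)$&$M_i(k)$&$\chi_i$&$p(k)$\\\hline
$sl(2|m)$&$\C\oplus sl_m$&$2-m$&$-2$&$-k-1$&$-1$&$(k+1)(k+1-\frac m2)$\\
$psl(2|2)$&$sl_2$&$0$&$-2$&$-k-1$&$-1$&$k(k+1)$\\
$spo(2|3)$&$sl_2$&$\frac12$&$-\frac12$&$-4k-2$&$-2$&$(k+\frac12)(k+\frac34)$\\
$spo(2|m)$, $m>3$&$so_m$&$2-\frac m2$&$-1$&$-2k-1$&$-1$&$(k+\frac12)(k+\frac{6-m}4)$\\
$osp(4|m)$&$sl_2\oplus sp_m$&$2-m$&$2,\,-4$&$k-\frac m2,\,-\frac k2-1$&$-\frac m2,\,-1$&$(k+2)(k-\frac m2)$\\
$D(2,1;a)$&$sl_2\oplus sl_2$&$0$&$-2-2a,\,2a$&$-\frac k{1+a}-1,\,\frac ka-1$&$-1,\,-1$&$(k-a)(k+1+a)$\\
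$F(4)$&$so_7$&$-2$&$-\frac43$&$-\frac32k-1$&$-1$&$(k+\frac23)(k-\frac23)$\\
$G(3)$&$G_2$&$-\frac32$&$-\frac32$&$-\frac43k-1$&$-1$&$(k+\frac34)(k-\frac12)$
\end{tabular}}
\vskip5pt
\caption{}\label{tab}
\end{table}

\begin{theorem}[{\cite[Theorem 5.1]{KW}, \cite[Lemma 3.1, Theorem 3.3]{AKMPP}}]\label{structure}
The vertex algebra $W^k_{\min}(\g)$ is strongly generated by its conformal vector $L$, primary vectors $J^{\{b\}}$ of weight $1$ $(b\in\g^\natural)$, and primary vectors $G^{\{v\}}$ of weight $\frac32$ $(v\in\g_{-1/2})$. They satisfy
\begin{gather}
[{J^{\{b\}}}_\lambda J^{\{c\}}]=J^{\{[b,c]\}}+\lambda\beta_k(b,c),\qquad [{J^{\{b\}}}_\lambda G^{\{v\}}]=G^{\{[b,v]\}},\label{JJ}\\
{G^{\{u\}}}_{(2)}G^{\{v\}}=4p(k)\,(e|[u,v])\vac.\label{GG}
\end{gather}
If $p(k)=0$, then $W_k^{\min}(\g)$ is generated by the $J^{\{b\}}$ and is the simple affine vertex algebra of $(\g^\natural,\beta_k)$.
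\end{theorem}

The levels with $p(k)=0$ are called \emph{collapsing}.

The formula $\langle u,v\rangle=(f|[u,v])$ defines a non-degenerate symmetric $\g^\natural$-invariant form on $\g_{1/2}$. Let $\{w_\alpha\}$ be a basis of $\g_{1/2}$, let $\Phi_\alpha=\Phi_{w_\alpha}$, and let $\{\Phi^\alpha\}$ be the dual basis with respect to $\langle\cdot,\cdot\rangle$. Let $\{b_r\}$, $\{b^r\}$ be bases of $\g_0$ dual with respect to $(\cdot|\cdot)$. Denote by $V^{\alpha_k}(\g_0)$ the universal affine vertex algebra of $(\g_0,\alpha_k)$.

\begin{theorem}[{\cite[Theorem 5.2]{KW}; see also \cite[\S9]{KMP2}}]\label{ffr}
There is a vertex algebra homomorphism $\Psi:W^k_{\min}(\g)\to V^{\alpha_k}(\g_0)\otimes F(\g_{1/2})$ such that
\begin{align*}
\Psi(J^{\{b\}})&=b+\tfrac12\sum_\alpha:\!\Phi^\alpha\Phi_{[w_\alpha,b]}\!:,\\
\Psi(G^{\{v\}})&=\sum_\alpha:\![v,w_\alpha]\Phi^\alpha\!:-(k+1)\sum_\alpha(v|w_\alpha)T\Phi^\alpha+\tfrac13\sum_{\alpha,\gamma}:\!\Phi^\alpha\Phi^\gamma\Phi_{[w_\gamma,[w_\alpha,v]]}\!:,\\
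\Psi(L)&=\tfrac1{2(k+h^\vee)}\sum_r:\!b_rb^r\!:+\tfrac{k+1}{k+h^\vee}Tx+\tfrac12\sum_\alpha:\!(T\Phi^\alpha)\Phi_\alpha\!:.
\end{align*}
\end{theorem}

Only two features of these formulas matter below. They are homogeneous of weights $1,\frac32,2$ when $\g_0$ has weight $1$ and the $\Phi_u$ have weight $\frac12$, and their numerical coefficients are real when $k$ is real.

\section{The almost compact real form of $\g$}
\begin{lemma}\label{real}
Suppose that $\g^\natural$ is semisimple and that all $(\theta_i|\theta_i)$ are real. Then $\g$ has a real form $\rr$, containing $e,x,f$, such that $(\cdot|\cdot)$ is real on $\rr$, the Lie algebra $\rr\cap\g^\natural$ is a compact form of $\g^\natural$, and $\langle\cdot,\cdot\rangle$ is negative definite on $\rr\cap\g_{1/2}$.
\end{lemma}
\begin{proof}
Let $\kk$ be a compact form of $\g^\natural$. Its simply connected group is compact and acts on $\g_{1/2}$ preserving $\langle\cdot,\cdot\rangle$. Every compact subgroup of $O(n,\C)$ is conjugate to a subgroup of $O(n,\R)$. So $\kk$ preserves a real form of $\g_{1/2}$ on which $\langle\cdot,\cdot\rangle$ is positive definite. Multiplying it by $\sqrt{-1}$, we get a $\kk$-stable real form $U$ on which $\langle\cdot,\cdot\rangle$ is negative definite. Put
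$$\rr_{\bar0}=\R e\oplus\R x\oplus\R f\oplus\kk,\qquad \rr_{\bar1}=U\oplus[f,U].$$
These are real forms of $\g_{\bar0}$ and $\g_{\bar1}$. We have $[\rr_{\bar0},\rr_{\bar1}]\subset\rr_{\bar1}$, since $[e,[f,u]]=\frac12u$ for $u\in U$.

The form $(\cdot|\cdot)$ is real on $\rr_{\bar0}$, because on each simple ideal it is a real multiple of the Killing form. It is real on $\rr_{\bar1}$, because $\g_{\pm1/2}$ are isotropic and $([f,u]|v)=\langle u,v\rangle$ for $u,v\in U$. Hence, for $u,v\in\rr_{\bar1}$, the number $(b|[u,v])=([b,u]|v)$ is real for every $b\in\rr_{\bar0}$. By non-degeneracy $[u,v]\in\rr_{\bar0}$. Thus $\rr=\rr_{\bar0}\oplus\rr_{\bar1}$ is the required real form.
\end{proof}

The conjugation with respect to $\rr$ is an \emph{almost compact} involution in the terminology of \cite{KMP0}.

\section{The Hermitian form $Q(\cdot,\cdot)$}
Let $V$ be a conformal vertex algebra with $L_1V_1=0$, let $\phi$ be a conjugate linear involution, and let $H$ be the form of Proposition \ref{exist}. For $a,b\in V_\D$ the vector $(a^*)_{(2\D-1)}b$ has weight $0$, so we may define $Q(a,b)\in\C$ by
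\begin{equation}\label{Q}
(a^*)_{(2\D-1)}b=Q(a,b)\vac .
\end{equation}

\begin{lemma}
The form $Q$ is Hermitian, and for $a,b\in V_\D$ we have
\begin{align}
Q(a,b)&=H(a,b)\quad\text{if }L_1a=0,\label{qp}\\
Q(Ta,Ta)&=2\D(2\D+1)\,Q(a,a),\label{QT}\\
H(Ta,Ta)&=2\D\,H(a,a)+H(L_1a,L_1a).\label{HT}
\end{align}
\end{lemma}
\begin{proof}
There are no vectors of negative weight, and $V_\D$ has parity $2\D$. So skew-symmetry reduces to $a_{(2\D-1)}b=b_{(2\D-1)}a$. Applying $\phi$ to \eqref{Q}, we get
$$\overline{Q(a,b)}\vac=a_{(2\D-1)}b^*=(b^*)_{(2\D-1)}a=Q(b,a)\vac.$$
If $L_1a=0$, then \eqref{adj}, applied to $a^*$, gives
$$Q(a,b)=H(\vac,(a^*)_\D b)=H(a_{-\D}\vac,b)=H(a,b).$$
Next, we have $(Tc)_{(n)}=-nc_{(n-1)}=[T,c_{(n)}]$ for all $c\in V$, and $(a^*)_{(2\D)}a=0$. Therefore
$$((Ta)^*)_{(2\D+1)}Ta=(2\D+1)\,(a^*)_{(2\D)}Ta=(2\D+1)\,2\D\,(a^*)_{(2\D-1)}a,$$
which is \eqref{QT}. Finally, \eqref{HT} holds because $L_1$ is adjoint to $T$ and $[L_1,T]=2L_0$.
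\end{proof}

\begin{proposition}\label{key}
The form $H$ is positive definite if and only if $Q$ is positive definite on every $V_\D$.
\end{proposition}
\begin{proof}
Both forms are positive definite on $V_0$. Let $\D>0$, and assume that both are positive definite in all weights less than $\D$. By induction, it suffices to show that one of them is positive definite on $V_\D$ if and only if the other is.

By \eqref{QT} and \eqref{HT}, both forms are positive definite on $TV_{\D-1}$, a space which is zero if $\D\le1$. Hence
\begin{equation}\label{dec}
V_\D=TV_{\D-1}\oplus P_\D,
\end{equation}
where $P_\D$ is the $H$-orthogonal complement of $TV_{\D-1}$. If $a\in P_\D$, then $H(L_1a,b)=H(a,Tb)=0$ for all $b\in V_{\D-1}$, so $L_1a=0$. By \eqref{qp}, $Q(a,\cdot)=H(a,\cdot)$ on $V_\D$. Thus \eqref{dec} is orthogonal for both forms, and they coincide on $P_\D$. The claim follows.
\end{proof}

\begin{theorem}\label{transfer}
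Let $V$ be unitary with involution $\phi$, and let $W$ be a conformal vertex algebra with conformal vector $L^W$ and $L^W_1W_1=0$. Let $\Psi:W\to V$ be a vertex algebra homomorphism with $\Psi(W_\D)\subset V_\D$ for all $\D$. Suppose that $\phi$ preserves $A=\Psi(W)$ and fixes $\Psi(L^W)$. Then $A$, with conformal vector $\Psi(L^W)$, is simple, and it is unitary with involution $\phi_{|A}$.
\end{theorem}
\begin{proof}
Being a quotient of $W$, the algebra $A$ is conformal, its weight one vectors are quasiprimary, and $A_\D=A\cap V_\D$. Definition \eqref{Q} involves only the products, the grading and $\phi$. So the form $Q$ of $A$ is the restriction of the form $Q$ of $V$. The latter is positive definite by Proposition \ref{key} for $V$, hence $A$ is unitary by Proposition \ref{key} for $A$.

A non-zero ideal of $A$ is graded, so it contains some $a\in A_\D$, $a\ne0$. It then contains $(a^*)_{(2\D-1)}a=Q(a,a)\vac\neq0$. Hence $A$ is simple.
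\end{proof}

\section{Unitarity}
\begin{theorem}\label{main}
Let $\g$ be as in \eqref{list} and $k\ne-h^\vee$. Then $W_k^{\min}(\g)$ is unitary if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\g^\natural$ is semisimple and $M_i(k)\in\Z_+$ for all $i$;
\item[(ii)] $\g=sl(2|m)$ and $k=-1$.
\end{enumerate}
In case {\rm(i)} the involution can be taken to be induced by an almost compact involution of $\g$.
\end{theorem}
\begin{proof}
Write $W=W_k^{\min}(\g)$ and $M_i=M_i(k)$. We first read off from Table \ref{tab} some consequences of (i). It excludes $osp(4|m)$, for which it would give $\frac m2\le k\le-2$. For $D(2,1;a)$, the equations $M_1=m-1$, $M_2=n-1$ with $m,n\in\N$ are equivalent to
\begin{equation}\label{D}
a=-\frac m{m+n},\qquad k=-\frac{mn}{m+n}.
\end{equation}
So in all cases the $(\theta_i|\theta_i)$ are real, Lemma \ref{real} applies, and $k<0$. Moreover $k+h^\vee<0$: indeed $h^\vee\le0$ except for $spo(2|3)$, and there $0\ne k+h^\vee=-M_1/4$.

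\vskip5pt
\noindent{\sl Step 1: sufficiency at non-collapsing levels.} Assume (i) and $p(k)\neq0$. By Table \ref{tab}, no $M_i$ is zero, and $M_1\neq1$ if $\g=spo(2|3)$. Hence $M_i+\chi_i\in\Z_+$ for all $i$. Consider the quotient
$$\mathcal V=V^{\alpha_k}(\C x)\otimes\bigotimes_iV_{M_i+\chi_i}(\g_i^\natural)\otimes F(\g_{1/2})$$
of the target of $\Psi$, and denote again by $\Psi$ the resulting map to $\mathcal V$. Let $\rr$ be as in Lemma \ref{real}. Since $\alpha_k(x,x)=\frac12(k+h^\vee)<0$, Proposition \ref{free} shows that $\mathcal V$ is unitary, with $\phi$ acting on the generators as the conjugation with respect to $\rr$.

In Theorem \ref{ffr} choose the bases $\{w_\alpha\}$ and $\{b_r\}$ inside $\rr$; the dual bases are then real as well. The formulas show that $\Psi$ preserves weights, and that $\phi$ fixes $\Psi(L)$, $\Psi(J^{\{b\}})$ and $\Psi(G^{\{v\}})$ for $b,v\in\rr$. These vectors generate the image of $\Psi$, which is therefore $\phi$-stable. The weight one space of $W^k_{\min}(\g)$ consists of the $J^{\{b\}}$, which are primary. By Theorem \ref{transfer}, the image of $\Psi$ is simple and unitary. As a simple quotient of $W^k_{\min}(\g)$, it is $W$.

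\vskip5pt
\noindent{\sl Step 2: sufficiency at collapsing levels.} Assume either (i) and $p(k)=0$, or (ii), which also gives $p(k)=0$. By Theorem \ref{structure}, $W$ is $\bigotimes_iV_{M_i}(\g_i^\natural)$ in the first case. In the second case it is a free boson, since $M_1=0$ and $k+\frac12h^\vee=-\frac m2\ne0$. Let $L'$ be the Sugawara vector. The generators $J^{\{b\}}$ are primary of weight $1$ for both $L$ and $L'$, so $L-L'$ is central. Thus $0=L_0(L-L')=2(L-L')$, and $W$ is unitary by Proposition \ref{free}.

\vskip5pt
\noindent{\sl Step 3: necessity of $M_i\in\Z_+$.} Let $W$ be unitary with respect to an arbitrary involution $\phi$. The space $W_1$, with bracket $b_{(0)}c$, is a quotient of the Lie algebra $\g^\natural$. Its $\phi$-fixed vectors form a real form $\kk$. By \eqref{qp}, the invariant bilinear form $b_{(1)}c$ equals $-H(b,c)$ on $\kk$, so it is negative definite there. Hence $\kk$ is the direct sum of its center and of compact simple ideals.

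If $M_i\ne0$, then $\g_i^\natural$ embeds in $W_1$ as a simple ideal, so it is the complexification of one of these compact ideals. We can therefore choose opposite long root vectors $E,F\in\g_i^\natural$, generating a standard $sl_2$-triple, with $\phi(E)=-F$, that is, $E^*=F$. By \eqref{JJ} we have $F_1E_{-1}^n\vac=n(M_i-n+1)E_{-1}^{n-1}\vac$. So \eqref{adj} gives
$$0\le H(E_{-1}^n\vac,E_{-1}^n\vac)=n!\,M_i(M_i-1)\cdots(M_i-n+1)\qquad\text{for all }n\in\N.$$
This forces $M_i\in\Z_+$, and proves (i) when $\g^\natural$ is semisimple.

\vskip5pt
\noindent{\sl Step 4: necessity for $\g=sl(2|m)$.} By Step 3, $k\le-1$. The form $(\cdot|\cdot)$ is the supertrace form, and the center of $\g^\natural$ is spanned by $\varpi=\mathrm{diag}(\frac m2,\frac m2,1,\dots,1)$. For $J=J^{\{\varpi\}}$ we get
$$J_{(1)}J=\big(k+1-\tfrac m2\big)\big(\tfrac{m^2}2-m\big)<0.$$
So $\C J$ is the center of $W_1$. It meets $\kk$ in a real line on which $b_{(1)}c$ is negative definite, and this line can only be $\R J$. Thus $J^*=-J$, and $J_0$ is skew-Hermitian by \eqref{adj}.

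On the other hand, $ad\,\varpi$ is diagonalizable on $\g_{-1/2}$, with the non-zero real eigenvalues $\pm(\frac m2-1)$. By \eqref{JJ}, all $G^{\{v\}}$ must vanish in $W$. The form $(e|[u,v])$ on $\g_{-1/2}$ is non-degenerate, so \eqref{GG} gives $(k+1)(k+1-\frac m2)=0$. The second factor is negative, hence $k=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Apply Theorem \ref{main} at level $-k$. Condition (ii) is case (1), where the algebra is a free boson. Now assume (i). If some $M_i(-k)$ is non-zero, then the algebra is non-trivial by \eqref{JJ}. If all of them are zero, then $p(-k)=0$ and the algebra is $\C$ by Theorem \ref{structure}. So the condition is that the $M_i(-k)$ lie in $\Z_+$ and are not all zero. This never holds for $osp(4|m)$, and for $D(2,1;a)$ it is case (5), by \eqref{D}. For $psl(2|2)$, $spo(2|3)$, $spo(2|m)$ with $m>3$, $F(4)$ and $G(3)$, it says respectively that
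$$k-1,\quad 4k-2,\quad 2k-1,\quad \tfrac32k-1,\quad\tfrac43k-1$$
belongs to $\N$. These are cases (2), (3), (4), (6) and (7).
\end{proof}

The two remarks below are not needed for the classification.

\begin{remark}
Step 1 also shows that $W_k^{\min}(\g)$ embeds in $\mathcal V$; compare \cite[\S7]{AKMP}. For these levels we obtain, in addition, the inequality of \cite[Conjecture 1]{KMP2}. In fact, in Theorem \ref{transfer} we have $H_A(a,a)\ge H_V(a,a)$ for all $a\in A$.

To see this, let $\D>0$. Iterating \eqref{dec} gives $V_\D=\bigoplus_{0\le j<\D}T^jP_{\D-j}$, and this sum is orthogonal for both forms. By \eqref{qp}, \eqref{QT} and the $sl_2$ relations, $H=r_jQ$ on the $j$th summand, where $r_j=\binom{2\D-1}{j}^{-1}$. Put $r_j=0$ for $j\ge\D$. The sequence $r_j$ is non-increasing, and for $a\in V_\D$
$$H_V(a,a)=\sum_{0\le j<\D}(r_j-r_{j+1})\,\mathrm{dist}_Q\big(a,T^{j+1}V_{\D-j-1}\big)^2.$$
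The same formula holds for $A$, where the distances are taken to smaller subspaces. The inequality follows.
\end{remark}

\begin{remark}
Besides the classification, \cite[Theorem 6.4(b)]{KMP0} states that $W_k^{\min}(\g)$ is unitary if it has a unitary module. This is a special case of \cite[Theorem 1.1]{KMP3}, whose argument runs as follows in our notation. Let $v\neq0$ be a homogeneous vector of a unitary positive energy module, and let $a$ be quasiprimary of weight $\D>0$. By \eqref{adj} and the commutator formula, for large $n$ the number $\|a_{-n}v\|^2$ is a polynomial in $n$ of degree at most $2\D-1$. Its coefficient of $n^{2\D-1}$ is $Q(a,a)\|v\|^2/(2\D-1)!$, so $H(a,a)=Q(a,a)\ge0$. Since $H$ is non-degenerate on a simple vertex algebra, the induction in Proposition \ref{key} shows that $H$ is positive definite.
\end{remark}

\end{document}
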